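\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Approximate Graphic Matroid Parity:\\ Weighted Matchings and Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that weighted graphic matroid parity, also known as spanning tree parity, has an approximation scheme running in almost linear time. Given a graph whose edges are grouped into $m$ weighted pairs, our randomized algorithms take $O_\epsilon(m\alpha(m))$ time to find a forest of pairs whose weight is at least $1-\epsilon$ times the maximum, and a spanning set of pairs whose cost is at most $1+\epsilon$ times the minimum. The same bounds follow for hyperforests and connected spanning subhypergraphs when hyperedges have size at most three. Earlier time bounds were at least quadratic in the number of vertices, even for unit weights.

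The proof has two main ingredients: a relaxation of acyclicity under which a solution can be improved in many places at once, and a linear time procedure that finds a large {\em approximate lift} of a fixed pattern in any graph containing many disjoint copies of it.
\end{abstract}

\section{Introduction}

Matroid parity is a common generalization of non-bipartite matching and matroid intersection. Lov\'asz \cite{Lov80} solved it in polynomial time for linear matroids. Its graphic case already contains graph matching and graphic matroid intersection, and it is the main step in approximation algorithms for planar subgraphs \cite{CFFK98} and Steiner trees \cite{PS00}. Maximum weight graph matching can be approximated arbitrarily well in linear time \cite{DP14}. This paper asks whether the same is true of graphic matroid parity.

The input is a multigraph $G=(V,E)$ with $n$ vertices, none isolated, whose edges are partitioned into $m$ pairs called \emph{lines}. We study two kinds of solutions.
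\begin{description}
\item[Matching] A set of lines is a matching if its edges form a forest.
\item[Cover] A set of lines is a cover if its edges contain a spanning tree of every connected component of $G$.
\end{description}
The \emph{maximum weight matching problem} asks for a heaviest matching under nonnegative weights $w$ on the lines. The \emph{minimum cost cover problem} asks for a cheapest cover under nonnegative costs $c$.

\paragraph{Known Algorithms.}
For unit weights, Gabow and Stallmann \cite{GS85} find a maximum matching in $\tilde O(mn)$ time. Terao \cite{Ter26} recently gave a randomized $(1-\epsilon)$-approximation in $\tilde O((m+n^2)/\epsilon)$ time, and derived from it an exact algorithm running in $\tilde O(n^{3/2}\sqrt m+\sqrt n\,m)$ time.

For general weights, the exact algorithm of Iwata and Kobayashi \cite{IK22} uses $O(n^3m)$ arithmetic operations. Algebraic methods give randomized pseudo-polynomial algorithms and fully polynomial approximation schemes \cite{CGM92,PS00,CLL14}, all of which compute with dense $n\times n$ matrices. There are also approximation schemes for arbitrary matroids, due to Lee, Sviridenko, and Vondr\'ak \cite{LSV13} for unit weights and to Hajiaghayi and Mittal \cite{HM26} for general weights. Their exponents grow with $1/\epsilon$. To our knowledge no near-linear time algorithm was known to improve on the ratio $1/2$ of the greedy algorithm by a constant.

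\paragraph{New Results.}
Our algorithms are randomized and always return a feasible solution. Approximation ratios hold in expectation. By Markov's inequality, the best of $k$ runs has error at most $2\epsilon$ with probability at least $1-2^{-k}$. We write $\alpha$ for the inverse Ackermann function.
\begin{itemize}
\item A $(1-\epsilon)$-approximate maximum weight matching can be found in $O_\epsilon(m\alpha(m))$ time, whatever the magnitude of the weights (Theorem~\ref{thm:main}).

\item A $(1+\epsilon)$-approximate minimum cost cover can be found in the same time (Corollary~\ref{cor:cover}). As special cases we obtain approximation schemes for maximum weight hyperforests and minimum cost connected spanning subhypergraphs with hyperedges of size at most three (Corollary~\ref{cor:hyper}).

\item If a graph contains linearly many disjoint copies of a fixed pattern, then a subgraph of linear size that is almost a covering graph of the pattern can be found in linear time (Lemma~\ref{lem:lift}). No algorithm for finding a single copy is needed.
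\end{itemize}
The factor hidden by $O_\epsilon$ is computable but involves several nested exponentials. The results therefore concern fixed $\epsilon$, and they do not yield a faster exact algorithm.

\paragraph{Comparison to Previous Results.}
We use neither blossoms nor dual solutions. Our starting point, as in \cite{LSV13}, is that a matching that is far from optimal has an improving exchange of constant size. We prove the weighted statement we need by expanding a Pfaffian as a power series. The matrix formulation goes back to Lov\'asz \cite{Lov79}. Related algebraic arguments were used for unit weights by Bl\"aser, Jindal, and Pandey \cite{BJP18} and by Hamada and Iwata \cite{HI26}.

Two difficulties remain. First, a small exchange is a subgraph that may contain cycles, and no linear time algorithm is known even for finding a triangle. We use random guesses, in the manner of color-coding \cite{AYZ95} and of McGregor's layered graphs \cite{McG05}, to arrange that every \emph{lift} of an exchange is as good as the exchange itself. We then find an approximate lift using a potential on degrees, in the spirit of the edge degree constrained subgraphs of Bernstein and Stein \cite{BS15}. Second, exchanges that are valid separately may together close cycles, and breaking these cycles could cancel the entire gain. We therefore keep long cycles in the solution, charge a penalty that decreases slowly with their length, and break them only at the end.

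The reduction to small weights follows Gupta and Peng \cite{GP13}. Dudeja and Grilnberger \cite{DG26} give a weight reduction for matroid intersection.

\paragraph{Structure of the Paper.}
Section~\ref{sec:basics} proves the existence of short exchanges and defines lifts. Section~\ref{sec:cover} reduces covers to matchings. Section~\ref{sec:approx} gives the matching algorithm, first for small weights and then for general ones. The lifting procedure that it calls is the subject of Section~\ref{sec:lift}.

\section{Basics of Graphic Matroid Parity}\label{sec:basics}

\paragraph{Notation.}
Loops and parallel edges are allowed, and the two edges of every line are given a fixed order. For a set $X$ of lines, $r(X)$ is the rank of its edges in the graphic matroid. We write $[k]=\{1,\dots,k\}$, and $\oplus$ for symmetric difference. Arithmetic on weights, taking $\lfloor\log_2 w\rfloor$, and drawing a random integer take constant time. A union-find structure supports $O(m)$ operations in $O(m\alpha(m))$ time \cite{Tar75}.

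We will often use the following form of Markov's inequality: if $0\le X\le n$ and $\E X\ge 2\gamma n$, then $X\ge\gamma n$ with probability at least $\gamma$.

\begin{lemma}\label{lem:identify}
Let $G'$ be obtained from $G$ by identifying two vertices, $k$ times in succession. Every matching of $G'$ is a matching of $G$. Every matching of $G$ becomes a matching of $G'$ after deleting at most $k$ lines.
\end{lemma}
\begin{proof}
An identification lowers the rank of an edge set by zero or one. Deleting a line that has an edge on a cycle lowers the nullity by at least one.
\end{proof}

\subsection{Short Exchanges}

\begin{lemma}\label{lem:exchange}
Let $M$ and $M^*$ be disjoint matchings with weights in $[0,W]$, and let $\nu\ge1$ be an integer. If
\[
w(M^*)-w(M)>\frac{4W}{\nu}\,(|M|+|M^*|),
\]
then there are $X\subseteq M$ and $Y\subseteq M^*$ such that $|X|+|Y|\le\nu+2$, $w(Y)>w(X)$, and $(M\setminus X)\cup Y$ is a matching.
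\end{lemma}

\begin{proof}
Represent the edges by signed incidence vectors in $\Q^d$, with $d$ even. Let $\Theta$ be an alternating $d\times d$ matrix of indeterminates, and work over $\Q(\Theta)$. For a set $N$ of lines let $B_N$ be the matrix of its $2|N|$ vectors, and put
\[
A_N=\begin{pmatrix}\Theta&B_N\\-B_N^{T}&0\end{pmatrix}.
\]
The nullity of $A_N$ is at least that of $B_N$. If $N$ is a matching then $A_N$ is nonsingular, because $\Theta$ is nondegenerate on the even-dimensional space $\ker B_N^T$.

Let $A=A_M$ and write $a\wedge b=ab^T-ba^T$. For $p\in M^*$ let $a_p,b_p$ be the two incidence vectors of $p$, padded with zeros to the order of $A$. For $p\in M$ let $a_p,b_p$ be the unit vectors of the two coordinates of $A$ that belong to $p$. Put $\Delta=\sum_p z_p\,a_p\wedge b_p$, with one variable $z_p$ for each line.

For any alternating matrix $A'$ of this order, $\Pf(A'+\Delta)$ is multilinear in the variables. Its coefficient of $z^D=\prod_{p\in D}z_p$ is $\pm\Pf A'\langle D\rangle$, where $A'\langle D\rangle$ is $A'$ bordered by the vectors $a_p,b_p$, $p\in D$. Bordering by a unit vector has the same effect on the nullity as deleting the corresponding row and column. So $A\langle D\rangle$ has the same nullity as $A_{M\oplus D}$, and we obtain two facts.
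\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The monomial $z^D$ occurs in $\Pf(A+\Delta)$ if and only if $M\oplus D$ is a matching.
\item Let $C$ be alternating of rank at most $2$. If $z^D$ occurs in $\Pf(A+C+\Delta)$, then $B_{M\oplus D}$ has nullity at most $2$. Hence $M\oplus D$ becomes a matching after deleting at most two lines.
\end{enumerate}

Give $z_p$ the \emph{gain} $w(p)$ if $p\in M^*$ and $-w(p)$ if $p\in M$, and extend gains additively to monomials. Suppose that $X$ and $Y$ do not exist. Then the monomials of degree at most $\nu$ have gain at most $0$ in (i), and at most $2W$ in (ii).

Let $P=\Pf(A+\Delta)/\Pf A$, which has constant term $1$, and let $T=-A^{-1}\Delta$. As formal power series,
\[
(A+\Delta)^{-1}=\sum_{j\ge0}T^jA^{-1}
\qquad\text{and}\qquad
\log P=\tfrac12\log\det(I-T)=-\sum_{j\ge1}\frac{\tr T^j}{2j}.
\]
Each entry of $(A+\Delta)^{-1}$ equals $\pm\bigl(\Pf(A+C+\Delta)/\Pf(A+\Delta)-1\bigr)$, where $C$ is the wedge of two unit vectors. Its monomials of degree at most $\nu$ therefore have gain at most $2W$. So for $j\le\nu$, every monomial in an entry of $T^j$ has gain at most $2W$. For $j>\nu$, we write $T^j$ as a product of $\lceil j/\nu\rceil$ such powers and get the bound $2W\lceil j/\nu\rceil\le 4Wj/\nu$.

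Thus the monomials of $\log P$ of degree $j>\nu$ have gain at most $4Wj/\nu$. Those of degree at most $\nu$ have gain at most $0$, since this is true of $P$. It follows that every monomial of degree $j$ in $P=\exp(\log P)$ has gain at most $4Wj/\nu$. By (i), the monomial $z^{M\cup M^*}$ occurs in $P$. Its gain is $w(M^*)-w(M)$, a contradiction.
\end{proof}

\subsection{Patterns and Lifts}

A \emph{pattern} $\Pi$ is a connected multigraph. We call its vertices \emph{roles} and its edges \emph{types}. A \emph{$\Pi$-graph} $H$ consists of \emph{nodes}, each with a role, and \emph{links}, each with a type. A link whose type joins roles $i$ and $j$ must join a node of role $i$ to a node of role $j$. If $i=j$, the link must be a loop.

\begin{definition}
An \emph{$(N,\beta)$-lift} of $\Pi$ in $H$ consists of exactly $N$ nodes of each role and, for each type, at least $(1-\beta)N$ links of that type between these nodes, no two of which share a node. A \emph{copy} of $\Pi$ is a $(1,0)$-lift.
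\end{definition}

A lift need not contain a copy. For example, a cycle of length $3N$ is an $(N,0)$-lift of a triangle. The next lemma is proved in Section~\ref{sec:lift}.

\begin{lemma}\label{lem:lift}
For every integer $k\ge0$ and all $\beta,\gamma\in(0,1)$ there are $\gamma'>0$ and a randomized algorithm with the following behavior. It receives a pattern $\Pi$ with at most $k$ types, a number $n$, and a $\Pi$-graph $H$ with at most $n$ nodes and $m$ links. In $O_{k,\beta,\gamma}(m+n)$ time it returns an $(N,\beta)$-lift, possibly with $N=0$. If $H$ contains at least $\gamma n$ node-disjoint copies of $\Pi$, then $N\ge\gamma'n$ with probability at least $\gamma'$.
\end{lemma}

\section{Connection Between Matchings and Covers}\label{sec:cover}

In this section we assume that for all $W$ and $\epsilon$, a $(1-\epsilon)$-approximate maximum weight matching for weights in $[W]$ can be found in $O_{W,\epsilon}(m\alpha(m))$ time. This is Theorem~\ref{thm:small} below. We write $\OPT$ for the minimum cost of a cover.

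\subsection{Covers with Small Costs}

\begin{lemma}\label{lem:smallcover}
For costs in $[C]$, a $(1+\epsilon)$-approximate minimum cost cover can be found in $O_{C,\epsilon}(m\alpha(m))$ time.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $G$, so that $\OPT\ge r/2$, and let $\Lambda=C+1$. Give each line $p$ the weight $2\Lambda-c(p)$. For each edge $e$ of $p$, create a further line of weight $\Lambda-c(p)$, consisting of a copy of $e$ and a new isolated edge. Let $\omega^*\le\Lambda r$ be the maximum weight of a matching in the new instance. A spanning forest of an optimal cover shows that $\omega^*\ge\Lambda r-\OPT$.

Conversely, take a matching of weight $\omega$ that uses $x$ edges of $G$. The original lines that it comes from have rank at least $x$ and cost at most $\Lambda x-\omega$. We complete them greedily to a cover with at most $r-x$ further lines, for a total cost of at most $\Lambda r-\omega$. If the matching is $(1-\epsilon')$-approximate, the expected cost is at most $\OPT+\epsilon'\Lambda r$. Take $\epsilon'=\epsilon/(2\Lambda)$.
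\end{proof}

\subsection{Covers with General Costs}

\begin{lemma}\label{lem:cover}
For arbitrary costs, a $(1+\epsilon)$-approximate minimum cost cover can be found in $O_\epsilon(m\alpha(m))$ time.
\end{lemma}
\begin{proof}
Let $c_0$ be the least number such that the lines of cost at most $c_0$ form a cover. It can be found in linear time by a bottleneck spanning tree computation \cite{Cam78}, and $c_0\le\OPT\le mc_0$. Discard the lines of cost above $mc_0$. Take all lines of cost at most $\epsilon c_0/m$ into the solution and contract their edges. This costs at most $\epsilon\,\OPT$.

Let $b=\lceil1/\epsilon\rceil$, choose $\sigma\in[b]$ uniformly, and set $\tau_j=2^{\sigma+jb}$ for integers $j$. Let $L_j$ be the set of remaining lines of cost at most $\tau_j$. Instance $j$ consists of the lines of $L_j\setminus L_{j-1}$, with the edges of $L_{j-1}$ contracted. Let $\OPT_j$ be its optimum. Only $O(\log(m/\epsilon))$ instances are nonempty, so we can build them all with bucketing and union-find. A union of covers of the instances is a cover.

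Let $S$ be an optimal cover of the remaining lines. In instance $j$, the set $S\cap(L_j\setminus L_{j-1})$ falls short of full rank by at most
\[
r(L_j)-r(S\cap L_j)\le r(S)-r(S\cap L_j)\le 2|S\setminus L_j|.
\]
Each missing unit of rank can be supplied by a line of cost at most $\tau_j$. Therefore
\[
\sum_j\OPT_j\le c(S)+2\sum_{p\in S}\ \sum_{j:\,\tau_j<c(p)}\tau_j .
\]
Each power of two is some $\tau_j$ with probability $1/b$, so the inner sum has expectation at most $2c(p)/b$. Hence $\E\sum_j\OPT_j\le(1+4\epsilon)\OPT$.

In instance $j$ we round the costs up to multiples of $\epsilon\tau_{j-1}$ and apply Lemma~\ref{lem:smallcover} with $C=\lceil2^b/\epsilon\rceil$. The expected total cost is $(1+O(\epsilon))\OPT$, and it remains to rescale $\epsilon$.
\end{proof}

\section{Approximation Algorithms for Matchings and Covers}\label{sec:approx}

From now on $\OPT$ is the maximum weight of a matching. Most of the work goes into an algorithm for small integer weights whose error is a small multiple of $n$. Two short reductions then give a relative error for general weights.

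\subsection{Additive Approximation for Small Weights}\label{sec:additive}

Let the weights lie in $[W]$ and fix an integer $\nu\ge2$. In this subsection a \emph{constant} is a number depending only on $W$ and $\nu$. Set
\[
t=\nu+2,\qquad \Gamma=\nu^{8tW},\qquad s=4\nu^2\Gamma,\qquad \beta=\frac1{4tW}.
\]

A \emph{configuration} is a multiset $M$ of lines, together with an orientation of its edges in which every vertex has out-degree at most $1$. Repeated lines are treated as distinct. We call the oriented edges \emph{arcs}, and the arc leaving $v$ \emph{the arc of $v$}. Note that $|M|\le n/2$. Each connected component of $M$ is an in-tree or contains exactly one cycle, which is directed. The algorithm starts from $M=\emptyset$ and works in rounds, between which the following holds.

\begin{invariant}[Relaxed Acyclicity]\label{inv:girth}
Every cycle of $M$ has more than $\nu$ edges.
\end{invariant}

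Progress is measured by weight, less a penalty for cycles. For $\ell\ge1$ let $j$ be the least nonnegative integer with $\ell\le\nu^{j+1}$, and put $\pen(\ell)=\max\{0,\,W-j/(8t)\}$. Then
\begin{equation}\label{eq:pen}
\pen(\ell)=W\ \text{ if }\ell\le\nu,\qquad
\pen(\ell)=0\ \text{ if }\ell>\Gamma,\qquad
\pen(\ell')\le\pen(\ell)+\frac1{8t}\ \text{ if }\ell'\ge\frac{\ell}{\nu}.
\end{equation}
Let $\pen(M)$ be the sum of $\pen(|C|)$ over the cycles $C$ of $M$, and let $\Phi(M)=w(M)-\pen(M)$. Figure~\ref{fig:round} shows one round. Its steps are defined below.

\begin{figure}[t]
\begin{framed}
\begin{enumerate}[itemsep=2pt]
\item {\it Decomposition.} Choose pinned vertices $Z$ and guard vertices $Q$ as in Lemma~\ref{lem:decomp}. The components of $M-Z$ are the cells.
\item {\it Planning.} Each cell independently makes a uniformly random choice among being idle and each of its plans. Independently, choose a uniformly random priced pattern $\Pi$. Build the $\Pi$-graph $H$.
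\item {\it Lifting.} Find an $(N,\beta)$-lift of $\Pi$ in $H$ by Lemma~\ref{lem:lift}.
\item {\it Augmentation.} In each node of the lift, reorient the uncut arcs according to its plan. Delete every line that has a cut arc in a node of the lift. Add the oriented lines of the new links of the lift.
\item {\it Cleanup.} While $M$ has a cycle with at most $\nu$ edges, delete a line that has an edge on it.
\end{enumerate}
\end{framed}
\caption{One round of the algorithm for small weights.}\label{fig:round}
\end{figure}

\paragraph{Decomposition.}
We cut $M$ into pieces of constant size at a few \emph{pinned} vertices. A round will not prevent cycles through pinned vertices. Instead, \emph{guard} vertices placed after them make those cycles cheap. Given disjoint sets $Z$ and $Q$, call a vertex \emph{shaded} if a directed path of $M$, possibly of length zero, leads from it to $Q$ and avoids $Z$.

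\begin{lemma}\label{lem:decomp}
Let $M$ satisfy Invariant~\ref{inv:girth}. In $O(n)$ time we can choose random disjoint sets $Z,Q\subseteq V$ with the following properties.
\begin{enumerate}[itemsep=0pt]
\item {\it Small Cells.} We have $|Z|\le2n/\nu$, and each component of $M-Z$ is a tree with at most $s$ vertices.
\item {\it Rare Shade.} Each vertex is shaded with probability at most $1/\nu$.
\item {\it Cheap Cycles.} Let a configuration $M'$ arise from $M$ by deleting lines, reorienting edges, and adding $k$ lines. Suppose that each vertex of $Z\cup Q$ has in $M'$ either its old arc or no arc, and that every cycle of $M'$ meets $Z$. Then $\pen(M')\le\pen(M)+k/(4t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a component of $M$ \emph{large} if it has more than $s$ vertices, and \emph{small} otherwise. Small trees get no pinned or guard vertices. In a small component with a cycle of length $\ell$, we pin a uniformly random vertex of the cycle and make the next $\lfloor\ell/\nu\rfloor$ vertices of the cycle guards.

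In each large component, put one vertex of its cycle, if there is one, into a set $R_0$, and regard it as the root. Then proceed from the leaves, moving a vertex to $R_0$ and discarding its remaining subtree whenever that subtree has more than $s$ vertices. This gives $|R_0|\le2n/s$, and $M-R_0$ has only components of size at most $s$.

Let $S$ be the set of vertices reachable from $R_0$. Let $R_1$ consist of $R_0$ and the vertices of in-degree at least $2$ in $M[S]$. The average in-degree in $M[S]$ is at most $1$, and only vertices of $R_0$ can have in-degree $0$. Hence $|R_1|\le2|R_0|$. Put $\rho(v)=0$ on $R_1$. Every other $v\in S$ has a unique in-neighbor $u\in S$, and we put $\rho(v)=\rho(u)+1$. Along an arc of $M[S]$, the value of $\rho$ either increases by one or drops to zero. Choose $h\in\{0,\Gamma,\dots,(\nu-1)\Gamma\}$ uniformly. Pin the vertices of $S$ with $\rho\le h$, and make those with $h<\rho\le h+\Gamma$ guards.

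\emph{Small Cells.} By Invariant~\ref{inv:girth}, small components contain at most $n/\nu$ pinned vertices. Large ones contain at most $|R_1|(h+1)\le4n\nu\Gamma/s=n/\nu$. Every cycle meets $Z$, and $R_0\subseteq Z$.

\emph{Rare Shade.} Follow the arcs from $v$. In a small component, $v$ is shaded only if the first cycle vertex reached is a guard. In a large component, $v$ is shaded only if the first vertex $u\in S$ reached has $h<\rho(u)\le h+\Gamma$. Both events have probability at most $1/\nu$.

\emph{Cheap Cycles.} A cycle of $M'$ that has no added edge is a cycle of $M$. There are at most $2k$ other cycles. Let $C$ be one of them and let $z\in C\cap Z$. Starting at $z$, the cycle follows old arcs as long as it stays in $Z\cup Q$, and it must eventually leave this set.

If $z$ lies in a large component of $M$, then $C$ contains vertices with $\rho=h,h+1,\dots,h+\Gamma$, so its penalty is $0$. Otherwise $z$ lies on a cycle $C_z$ of a small component, and $C$ contains $z$ and its guards. Thus $|C|\ge|C_z|/\nu$. The cycles of $M'$ are vertex-disjoint, so $C_z$ is not a cycle of $M'$, and different cycles $C$ give different cycles $C_z$. By \eqref{eq:pen}, the penalty grows by at most $2k/(8t)$.
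\end{proof}

\paragraph{Planning.}
A \emph{cell} is a component of $M-Z$. The arcs of a cell $K$ are the arcs of its vertices. Their heads lie in $K\cup Z$.

\begin{definition}\label{def:plan}
A \emph{plan} for a cell $K$ consists of the following data.
\begin{enumerate}[itemsep=0pt]
\item A \emph{role} in $[4t]$.
\item A set of \emph{cut} arcs of $K$, and a new orientation of the other arcs of $K$ in which all tails lie in $K$ and all out-degrees are at most $1$.
\item A \emph{level} in $[4ts]$ for each vertex of $K$. Levels strictly decrease along every uncut arc with both ends in $K$, in its new orientation.
\item Distinct \emph{labels} from $[t]\times\{1,2\}$ on some of the cut arcs and on some of the vertices of $K$ whose new out-degree is $0$. Each object has at most one label.
\end{enumerate}
Every guard in $K$ must either keep its arc, or have new out-degree $0$ and no label. The \emph{cost} of the plan is the sum, over its cut arcs, of the weight of the line containing the arc.
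\end{definition}

A \emph{priced pattern} is a pattern whose roles are distinct elements of $[4t]$ and whose types are distinct elements of $[t]$, with the following extra data. Each role has a cost in $\{0,\dots,sW\}$. Each type has an ordering $(i_1,i_2)$ of its ends, a value in $[W]$, and a kind, which is either \emph{new} or \emph{refund}. We require that the \emph{profit}, the sum of the values minus the sum of the costs, be at least $1$. The number of priced patterns and the number of plans of a cell are bounded by constants.

The nodes of $H$ are the non-idle cells whose role occurs in $\Pi$ with cost equal to the cost of their plan. Let $a$ be a type with ends $(i_1,i_2)$. Let $K_1,K_2$ be nodes with these roles, where $K_1=K_2$ if $i_1=i_2$. The links of type $a$ between them are as follows.
\begin{description}
\item[New] A link is an input line whose weight is the value of $a$, with its edges oriented as $u_1\to v_1$ and $u_2\to v_2$. For $j=1,2$, the tail $u_j$ lies in $K_j$ and has label $(a,j)$. The head $v_j$ is pinned, or lies in an idle cell, or has a smaller level than $u_j$.
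\item[Refund] A link is a line of $M$ whose weight is the value of $a$ and whose $j$th edge is a cut arc of $K_j$ with label $(a,j)$, for $j=1,2$.
\end{description}
The labels determine the type. Thus an input line gives at most four new links, a line of $M$ gives at most one refund link, and a round takes $O(m+n)$ time.

The correctness of the algorithm rests on two facts: every lift improves $\Phi$, and a poor configuration is likely to produce many copies of $\Pi$.

\begin{lemma}\label{lem:augment}
A round preserves Invariant~\ref{inv:girth}. If it finds an $(N,\beta)$-lift, it increases $\Phi$ by at least $N/2$.
\end{lemma}

\begin{proof}
Let $M'$ be the result of Augmentation, and call the nodes of the lift \emph{active}. An added arc leaves a labeled vertex of an active cell. That vertex has no other arc, because the lift has at most one link of each type at each node. So $M'$ is a configuration. By Definition~\ref{def:plan}, each vertex of $Z\cup Q$ has its old arc or none.

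Suppose a cycle of $M'$ avoids $Z$. An inactive cell has only old arcs, which form no cycle and lead out of the cell only to $Z$. The cycle therefore lies within active cells. But every arc between two vertices of active cells decreases the level, which is a contradiction. The lift has at most $tN$ links, so Lemma~\ref{lem:decomp} gives $\pen(M')\le\pen(M)+N/4$.

The total cost of the active cells counts each deleted line once for each of its cut arcs in these cells. The refund links of the lift are distinct lines, each counted twice. Hence $w(M')-w(M)$ is at least the total value of the links of the lift minus the total cost of its nodes. The values of $\Pi$ sum to at most $tW$ and its profit is at least $1$, so
\[
w(M')-w(M)\ge N(1-\beta tW)=3N/4 .
\]
Finally, each deletion in Cleanup loses weight at most $W$, removes a penalty of $W$, and creates no cycle.
\end{proof}

\begin{lemma}\label{lem:copies}
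There is a constant $\gamma>0$ such that if $w(M)<\OPT-16Wn/\nu$, then with probability at least $\gamma$ the graph $H$ contains at least $\gamma n$ node-disjoint copies of $\Pi$.
\end{lemma}

\begin{proof}
Take fresh copies of the lines of an optimal matching, and let $M^*$ consist of those with no shaded endpoint. A line has at most four endpoints, so the expected weight lost is at most $4\,\OPT/\nu\le2Wn/\nu$. With probability at least $1/2$ we thus have $w(M^*)>w(M)+12Wn/\nu$. Fix $Z$ and $Q$ for which this holds. We construct many exchanges, and show that each one appears as a copy of $\Pi$ with constant probability.

\medskip\noindent\emph{The exchanges.}
We maintain a set $U$ that is the union of $Z$ and some cells, starting with $U=Z$. Suppose $|U|\le4n/\nu$. Form a graph $G_U$ from the edges of $M$ and $M^*$ in two steps. First replace each arc of $M$ whose tail is in $U$ by a new isolated edge. Then identify all of $U$ into a single vertex $*$.

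In $G_U$, the set $M$ is a matching. Indeed, out-degrees are at most $1$ and $*$ has no arc, so a cycle would be a directed cycle inside a cell. By Lemma~\ref{lem:identify}, $M^*$ contains a matching of $G_U$ of weight at least
\[
w(M^*)-W|U|>w(M)+8Wn/\nu .
\]
The two matchings have at most $n$ lines in total. Lemma~\ref{lem:exchange} gives $X\subseteq M$ and $Y\subseteq M^*$ such that $|X|+|Y|\le t$, $w(Y)\ge w(X)+1$, and $F=(M\setminus X)\cup Y$ is a forest in $G_U$.

Say that this exchange \emph{touches} the cells outside $U$ that contain an endpoint of an edge of $Y$. There are between $1$ and $4t$ of them. We add them to $U$ and repeat. The set $U$ starts with at most $2n/\nu$ vertices and gains at most $4ts$ at a time. We therefore obtain at least $n/(2ts\nu)$ exchanges, and no cell is touched by two of them.

\medskip\noindent\emph{The plans of an exchange.}
Fix an exchange, along with the set $U$ and the forest $F$ from which it was obtained. Ignore the isolated edges introduced above, and call an arc of $M$ \emph{surviving} if its line is not in $X$. Root the tree of $F$ that contains $*$ at $*$. Root every other tree at a vertex with no surviving arc. Such a vertex is found by following surviving arcs, which contain no cycle. Orient $F$ toward the roots.

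Give the touched cells distinct roles. In each of them, cut the arcs that belong to lines of $X$, and orient the other arcs as in $F$. The touched cells have at most $4ts$ vertices, so we can assign them levels that decrease along all arcs of $F$ between them. Create a new type $a$ for each line of $Y$, and put the label $(a,j)$ on the tail of its $j$th edge. This tail is not $*$, so it lies in a touched cell. Create a refund type $a$ for each line of $X$ that has both of its edges among the arcs of touched cells, and put the label $(a,j)$ on its $j$th edge.

We must check the condition on guards. Let $q$ be a guard in a touched cell $K$. Let $T$ be the set of vertices of $K$ that reach $q$ along surviving arcs of $K$, including $q$ itself. All of them are shaded, so no edge of $Y$ meets $T$. The only edge of $F$ that can leave $T$ is therefore the arc of $q$. Moreover, no vertex of $T\setminus\{q\}$ is a root. If the arc of $q$ survives, the root lies outside $T$, and $q$ keeps its arc. Otherwise $T$ is a whole tree of $F$ rooted at $q$, and $q$ has no arc and no label. So we have defined valid plans.

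The roles and types form a multigraph, in which the ends of a type are the roles of the cells carrying its two labels. Give each role the cost of its plan, and each type the weight of its line as value. The values minus the costs add up to $w(Y)-w(X')$, where $X'\subseteq X$ is the set of lines with an arc in a touched cell. This is at least $1$, and all the numbers are integers. Hence some connected component $\Pi_0$ is a priced pattern.

\medskip\noindent\emph{The probability.}
Say that the exchange \emph{appears} if $\Pi=\Pi_0$, the touched cells choose the plans above, and every other cell containing an endpoint of $Y$ is idle. This prescribes the pattern and the choices of at most $4t$ cells, so its probability is at least a positive constant. When it happens, each head of an edge of $Y$ is pinned, or lies in an idle cell, or has a smaller level than its tail. Hence $H$ contains a copy of $\Pi$ on the touched cells.

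Copies from different exchanges are node-disjoint. Their number is at most $n$, and its expectation is at least a constant times $n$. The lemma follows from Markov's inequality.
\end{proof}

\begin{theorem}\label{thm:additive}
For weights in $[W]$, a matching of expected weight at least $\OPT-18Wn/\nu$ can be found in $O_{W,\nu}(m+n)$ time.
\end{theorem}
\begin{proof}
In the Lifting step we use Lemma~\ref{lem:lift} with $k=t$ and with the constant $\gamma$ of Lemma~\ref{lem:copies}. Call a round \emph{poor} if it starts with $w(M)<\OPT-16Wn/\nu$. By Lemmas~\ref{lem:lift}, \ref{lem:augment}, and~\ref{lem:copies}, there is a constant $\delta>0$ such that a poor round increases $\Phi$ by at least $\delta n$ in expectation. The potential starts at $0$, never decreases, and never exceeds $Wn/2$. The expected number of poor rounds is thus at most $W/(2\delta)$.

Run $\lceil\nu W/\delta\rceil$ rounds. They are all poor with probability at most $1/\nu$. Take the heaviest configuration seen at the start of a round, and delete a line from each of its cycles. By Invariant~\ref{inv:girth} this loses at most $Wn/\nu$. What remains is a forest, so it repeats no line and is a matching. The expected loss is at most $16Wn/\nu+Wn/\nu+\OPT/\nu\le18Wn/\nu$.
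\end{proof}

\subsection{Relative Approximation for Small Weights}

The error in Theorem~\ref{thm:additive} is too large when $n$ greatly exceeds $\OPT$. We remove this problem by identifying vertices at random.

\begin{theorem}\label{thm:small}
For weights in $[W]$, a $(1-\epsilon)$-approximate maximum weight matching can be found in $O_{W,\epsilon}(m\alpha(m))$ time.
\end{theorem}
\begin{proof}
Find a maximal matching $M_0$ greedily, using union-find. Let $\mu=|M_0|\le\OPT$. If $\mu=0$ we are done. Let $M^*$ be optimal. By maximality, no line raises the rank of $M_0$ by $2$. Hence $2|M^*|\le r(M_0\cup M^*)\le2\mu+|M^*|$, and $M^*$ has at most $2\mu$ lines and $8\mu$ endpoints.

Send the vertices independently and uniformly to $n'=\lceil32W\mu/\epsilon\rceil$ buckets, and identify the vertices in each bucket. The expected number of colliding pairs of endpoints of $M^*$ is at most $32\mu^2/n'\le\epsilon\mu/W$. By Lemma~\ref{lem:identify}, the optimum falls by at most $\epsilon\mu$ in expectation, and every matching of the new graph is a matching of $G$.

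Since $n'/\mu=O(W/\epsilon)$, there is a $\nu$ depending only on $W$ and $\epsilon$ with $18Wn'/\nu\le\epsilon\mu$. Theorem~\ref{thm:additive} then gives expected weight at least $(1-2\epsilon)\OPT$. Rescale $\epsilon$.
\end{proof}

\subsection{An $O_\epsilon(m\alpha(m))$ Algorithm for General Weights}

Assume $\epsilon\le1/8$. Discard the lines that are not matchings by themselves. If a line of positive weight remains, normalize the largest weight to $1$, and discard the lines of weight below $\epsilon/m$. This loses at most $\epsilon\,\OPT$.

Let $B$ be the least power of two that is at least $1/\epsilon$, and let $k=\lceil1/\epsilon\rceil$. Class $i$ consists of the lines with weights in $(B^{-i-1},B^{-i}]$. Delete the classes in a uniformly random residue class modulo $k$. The deleted classes separate the remaining lines into nonempty groups $L_1,L_2,\dots$, listed from heavy to light. Within a group, weights differ by a factor of at most $B^k$. Each weight in a group is at least $B$ times each weight in a later group.

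We process the groups in order. For $L_i$, we contract the edges of the matchings $A_1,\dots,A_{i-1}$ found so far, and round the weights down to multiples of $\epsilon$ times the least weight in $L_i$. Theorem~\ref{thm:small}, with $W=\lceil B^k/\epsilon\rceil$, then gives a matching $A_i$. We return $A=\bigcup_iA_i$, which is a matching of $G$.

\begin{theorem}\label{thm:main}
For arbitrary nonnegative weights, a $(1-\epsilon)$-approximate maximum weight matching can be found in $O_\epsilon(m\alpha(m))$ time.
\end{theorem}
\begin{proof}
Let $M^*$ be optimal and let $u_i$ be the largest weight in $L_i$. The contraction before step $i$ makes $2\sum_{j<i}|A_j|$ identifications. By Lemma~\ref{lem:identify}, conditioned on the earlier steps,
\[
\E\,w(A_i)\ \ge\ (1-2\epsilon)\,w(M^*\cap L_i)-2u_i\sum_{j<i}|A_j| .
\]
For each $p\in A_j$ we have $\sum_{i>j}u_i\le w(p)(B^{-1}+B^{-2}+\cdots)\le2\epsilon\,w(p)$. The subtracted terms therefore sum to at most $4\epsilon\,w(A)$. The expected weight of $M^*$ that remains in the groups is at least $(1-2\epsilon)\OPT$. Summing over $i$ gives
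\[
(1+4\epsilon)\,\E\,w(A)\ge(1-2\epsilon)^2\,\OPT ,
\]
so the ratio is at least $1-8\epsilon$. Rescale $\epsilon$.

There are $O(\log(m/\epsilon))$ classes, so the groups can be formed by bucketing. One union-find structure maintains the contractions. The instance for $L_i$ has size $O(|L_i|)$, and the time bound follows.
\end{proof}

Theorem~\ref{thm:small} also supplies the assumption made in Section~\ref{sec:cover}.

\begin{corollary}\label{cor:cover}
For arbitrary nonnegative costs, a $(1+\epsilon)$-approximate minimum cost cover can be found in $O_\epsilon(m\alpha(m))$ time.
\end{corollary}

A set of hyperedges is a \emph{hyperforest} if its vertex--hyperedge incidence graph is acyclic.

\begin{corollary}\label{cor:hyper}
In a connected hypergraph with $m$ hyperedges of size two or three, a $(1-\epsilon)$-approximate maximum weight hyperforest and a $(1+\epsilon)$-approximate minimum cost connected spanning subhypergraph can be found in $O_\epsilon(m\alpha(m))$ time.
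\end{corollary}
\begin{proof}
Replace a hyperedge $\{x,y,z\}$ by the line $\{xy,yz\}$. For a hyperedge $\{x,y\}$, pair the edge $xy$ with a new isolated edge in the first problem, and with a parallel edge in the second.
\end{proof}

\section{A Linear Time Lifting Algorithm}\label{sec:lift}

It remains to prove Lemma~\ref{lem:lift}. In this section $\Pi$ is a loopless pattern with between $1$ and $k$ types, except in the final proof. We keep only one link for each type and pair of ends, which takes linear time by radix sorting and does not reduce the number of disjoint copies. Fix a family of at least $\gamma n$ node-disjoint copies and call them \emph{planted}. The algorithm does not know them.

\paragraph{Overview of the algorithm.}
We grow a subgraph $F$ of bounded degree in which a typical node has about equally many links of each of its types. There are two possible outcomes. If many nodes reach a large degree, then $F$ is a fractional lift spread over many links, and sampling rounds it. Otherwise $F$ contains a link of many planted copies. We can then guess a constant fraction of these links, contract them, and continue with a smaller pattern.

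\paragraph{Growing the subgraph.}
Let $D$ be a large integer, to be fixed in Lemma~\ref{lem:sample}. A \emph{port} is a pair $(v,a)$, where $v$ is a node and $a$ is a type incident to the role of $v$. There are at most $kn$ ports. We maintain a set $F$ of links and a target $y(v)\in\{0,\dots,D\}$ for each node, starting from $F=\emptyset$ and $y=0$. Let $d(v,a)$ be the number of links of type $a$ at $v$ in $F$, and let $x(v,a)=d(v,a)-y(v)$ be the \emph{excess} of the port. We apply the following rules as long as possible.
\begin{enumerate}[itemsep=0pt]
\item {\it Insertion.} If a link $uv\notin F$ of type $a$ has $x(u,a)+x(v,a)\le-2$, add it to $F$.
\item {\it Increment.} If $y(v)<D$ and $\sum_a x(v,a)\ge-k$, increase $y(v)$ by one.
\end{enumerate}
A node is \emph{full} if $y(v)=D$.

\begin{lemma}\label{lem:grow}
The process takes $O_{k,D}(m+n)$ time. When it stops, the following hold.
\begin{enumerate}[itemsep=0pt]
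\item {\it Bounded Degree.} Every port has $d(v,a)\le2D$.
\item {\it Balance.} The sum of $|x(v,a)|$ over all ports is at most $2k\sqrt D\,n$.
\item {\it Maximality.} Every copy of $\Pi$ contains a full node or a link of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every excess is at least $-D$. An Insertion at $(u,a)$ therefore requires $x(u,a)\le D-2$, which gives Bounded Degree. It follows that the data of a node change at most $(2k+1)D$ times. We rescan the node and its links after each change, which gives the running time.

An Insertion changes $\sum x^2$ by $2x(u,a)+2x(v,a)+2<0$. An Increment changes it by $\sum_a(1-2x(v,a))\le3k$. Thus $\sum x^2\le3k\sum_vy(v)\le3kDn$, and Balance follows from the Cauchy--Schwarz inequality.

Suppose a copy has no full node and no link in $F$. Consider the total excess of the ports of its nodes. Each of these ports belongs to exactly one link of the copy. No Insertion applies, so summing over the links shows that the total is at least $-k$. No Increment applies, so summing over the nodes shows that it is less than $-k$. This is a contradiction.
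\end{proof}

\paragraph{Many full nodes.}

\begin{lemma}\label{lem:sample}
Let $D$ be large enough in terms of $k,\beta,\gamma$. If at least $\gamma n/2$ nodes are full, then in linear time we find, with probability at least $1/2$, an $(N,\beta)$-lift with $N\ge\gamma n/(4k+4)$.
\end{lemma}
\begin{proof}
Let $\zeta\in(0,1)$ be small, and call $v$ \emph{good} if $y(v)\ge\zeta D$. Let $F'$ consist of the links of $F$ between good nodes, and let $d'$ denote degrees in $F'$. A port of a node that is not good has degree at most $\zeta D+|x(v,a)|$. By Balance,
\begin{equation}\label{eq:good}
\sum_{(v,a):\ v\text{ good}}|d'(v,a)-y(v)|\le2k\sqrt D\,n+k\zeta Dn .
\end{equation}

Sample each good node $v$ independently with probability $y(v)/D$. Give a link $uv\in F'$ the mass $D/(y(u)y(v))$ if both ends are sampled, and mass $0$ otherwise. Let $\lambda(u,a)$ be the total mass of the links of type $a$ at $u$. These links lead to distinct nodes other than $u$. Conditioned on $u$ being sampled, $\lambda(u,a)$ is therefore a sum of independent terms. Its mean is $d'(u,a)/y(u)$, and its variance is at most
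\[
\sum_{v}\frac{D}{y(u)^2y(v)}\le\frac{2D\cdot D}{(\zeta D)^3}=\frac2{\zeta^3D}.
\]
Let $\err$ be the sum of $|\lambda(u,a)-1|$ over the ports of sampled nodes. By \eqref{eq:good},
\[
\E\,\err\le kn\left(\frac2{\sqrt D}+\zeta+\sqrt{\frac2{\zeta^3D}}\right).
\]
Choose first $\zeta$ and then $D$ so that this is at most $\beta\gamma n/(16(k+1)^2)$. With probability at least $1/2$ we then have
\begin{equation}\label{eq:err}
(k+1)\,\err\le\frac{\beta\gamma n}{8(k+1)} .
\end{equation}

Assume \eqref{eq:err}, and let $S_i$ be the set of sampled nodes of role $i$. Consider a type $a$ with ends $i$ and $j$. Reduce the masses at the ports with $\lambda>1$ until no port has total mass above $1$. The result is a fractional matching, in the ordinary graph sense, between $S_i$ and $S_j$. Its total mass is at least $\max(|S_i|,|S_j|)-\err$. The graph is bipartite, so there are at least this many node-disjoint links of type $a$ between $S_i$ and $S_j$.

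In particular $|S_i|$ and $|S_j|$ differ by at most $\err$. Since $\Pi$ is connected, every $|S_i|$ exceeds $N=\min_i|S_i|$ by at most $k\cdot\err$. Full nodes are always sampled and there are at most $k+1$ roles, so
\[
N\ge\frac{\gamma n}{2(k+1)}-k\cdot\err\ge\frac{\gamma n}{4(k+1)} .
\]

Trim each $S_i$ arbitrarily to $N$ nodes. Each type still has at least $N-(k+1)\err$ node-disjoint links between the remaining nodes, and this is at least $(1-\beta/2)N$ by \eqref{eq:err}. After $j$ linear time phases, the Hopcroft--Karp algorithm \cite{HK73} has a bipartite matching of at least $1-1/j$ times the maximum size. Running $\lceil2/\beta\rceil$ phases for each type gives at least $(1-\beta)N$ links of each type.
\end{proof}

\paragraph{Few full nodes.}
Choose a type $a$ uniformly at random, and let $i$ and $j$ be its ends. Every node of role $i$ or $j$ independently draws an index from $[2D]$ and proposes its link of type $a$ in $F$ with that index, if there is one. A link is \emph{selected} if both ends propose it. The selected links are node-disjoint.

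Let $\Pi/a$ be the pattern obtained by contracting $a$. We turn $H$ into a $(\Pi/a)$-graph $H'$. Contract the selected links, and delete all other links of type $a$ and all other nodes of roles $i$ and $j$. For each type parallel to $a$, keep only the links that have become loops.

\begin{lemma}\label{lem:contract}
An $(N,\beta)$-lift in $H'$ expands to an $(N,\beta)$-lift in $H$. Let $\gamma_1=\gamma/(16kD^2)$. If fewer than $\gamma n/2$ nodes are full, then with probability at least $\gamma_1$ the graph $H'$ contains at least $\gamma_1n$ node-disjoint copies of $\Pi/a$.
\end{lemma}
\begin{proof}
Each contracted node expands to a node of role $i$, a node of role $j$, and a link of type $a$. Links that are disjoint in $H'$ are disjoint in $H$. This proves the first claim.

By Maximality, at least $\gamma n/2$ planted copies have a link in $F$. Any such link is selected with probability at least $1/(4kD^2)$, in which case its copy becomes a copy of $\Pi/a$. The expected number of these copies is at least $2\gamma_1n$, and Markov's inequality applies.
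\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We use induction on $k$. If $\Pi$ has no types, it has a single role, and we return all nodes.

Suppose some type is a loop at role $i$. Delete the nodes of role $i$ that have no link of this type, which destroys no copy. Remove the type, recurse, and give each returned node of role $i$ one of its loops of that type.

Otherwise grow $F$ by Lemma~\ref{lem:grow}, with the value of $D$ from Lemma~\ref{lem:sample}, and count the full nodes. If there are at least $\gamma n/2$, apply Lemma~\ref{lem:sample}, returning the empty lift if it fails. If there are fewer, recurse on $H'$ with parameters $k-1,\beta,\gamma_1$ and the same $n$, and expand the result by Lemma~\ref{lem:contract}. The recursion has depth at most $k$. Each level takes linear time and changes the success probability and the density of copies by amounts that depend only on $k$, $\beta$, and $\gamma$.
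\end{proof}

\section{Conclusion}

For every fixed $\epsilon$, both the packing and the covering version of weighted graphic matroid parity can be approximated to within $\epsilon$ in almost linear time. The algorithm improves an oriented solution with long cycles, and it finds its improvements as lifts of short exchanges.

We do not know whether the dependence on $\epsilon$ can be made polynomial, as it is for graph matching \cite{DP14}, or whether randomness can be avoided. Lemma~\ref{lem:exchange} extends to every matroid represented over the rationals, but Section~\ref{sec:additive} depends on orientations. It would be interesting to find a substitute for them in cographic matroids.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem{BS15} A.~Bernstein and C.~Stein. Fully dynamic matching in bipartite graphs. In \emph{Proc. ICALP}, 2015.

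\bibitem{BJP18} M.~Bl\"aser, G.~Jindal, and A.~Pandey. A deterministic PTAS for the commutative rank of matrix spaces. \emph{Theory of Computing}, 14, 2018.

\bibitem{CFFK98} G.~C\u{a}linescu, C.~G. Fernandes, U.~Finkler, and H.~Karloff. A better approximation algorithm for finding planar subgraphs. \emph{J. Algorithms}, 27(2), 1998.

\bibitem{Cam78} P.~M. Camerini. The min-max spanning tree problem and some extensions. \emph{Inform. Process. Lett.}, 7(1), 1978.

\bibitem{CGM92} P.~M. Camerini, G.~Galbiati, and F.~Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms}, 13(2), 1992.

\bibitem{CLL14} H.~Y. Cheung, L.~C. Lau, and K.~M. Leung. Algebraic algorithms for linear matroid parity problems. \emph{ACM Trans. Algorithms}, 10(3), 2014.

\bibitem{DP14} R.~Duan and S.~Pettie. Linear-time approximation for maximum weight matching. \emph{J. ACM}, 61(1), 2014.

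\bibitem{DG26} A.~Dudeja and M.~Grilnberger. A weighted-to-unweighted reduction for matroid intersection. arXiv:2602.15702, 2026.

\bibitem{GS85} H.~N. Gabow and M.~Stallmann. Efficient algorithms for graphic matroid intersection and parity. In \emph{Proc. ICALP}, 1985.

\bibitem{GP13} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. In \emph{Proc. FOCS}, 2013.

\bibitem{HM26} M.~Hajiaghayi and D.~Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, revised version, 2026.

\bibitem{HI26} K.~Hamada and S.~Iwata. A shortest augmenting path algorithm for linear matroid parity. arXiv:2610.03030, 2026.

\bibitem{HK73} J.~E. Hopcroft and R.~M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM J. Comput.}, 2(4), 1973.

\bibitem{IK22} S.~Iwata and Y.~Kobayashi. A weighted linear matroid parity algorithm. \emph{SIAM J. Comput.}, 51(2), 2022.

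\bibitem{LSV13} J.~Lee, M.~Sviridenko, and J.~Vondr\'ak. Matroid matching: the power of local search. \emph{SIAM J. Comput.}, 42(1), 2013.

\bibitem{Lov79} L.~Lov\'asz. On determinants, matchings, and random algorithms. In \emph{Proc. FCT}, 1979.

\bibitem{Lov80} L.~Lov\'asz. Matroid matching and some applications. \emph{J. Combin. Theory Ser. B}, 28(2), 1980.

\bibitem{McG05} A.~McGregor. Finding graph matchings in data streams. In \emph{Proc. APPROX-RANDOM}, 2005.

\bibitem{PS00} H.~J. Pr\"omel and A.~Steger. A new approximation algorithm for the Steiner tree problem with performance ratio $5/3$. \emph{J. Algorithms}, 36(1), 2000.

\bibitem{Tar75} R.~E. Tarjan. Efficiency of a good but not linear set union algorithm. \emph{J. ACM}, 22(2), 1975.

\bibitem{Ter26} T.~Terao. Faster graphic matroid parity: breaking the $nm$ time complexity barrier. arXiv:2611.02287, 2026.

\end{thebibliography}

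\end{document}
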